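\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\La}{\Lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
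\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{clist}[1]{\begin{enumerate}[\normalfont #1]}{\end{enumerate}}

\begin{document}

\title[The finite groups with projective cancellation]{The finite groups whose integral group rings have projective cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite groups $G$ for which stably isomorphic projective $\Z G$-modules are isomorphic. This property turns out to be equivalent to the freeness of stably free modules and to be inherited by Eichler covers, which answers two questions of Nicholson. The classification is by forbidden quotients. Three new infinite families have to be added to those found by Swan, Chen and Bley--Hofmann--Johnston. They consist of subdirect products of binary tetrahedral or binary octahedral groups, and one of them is indexed by linear codes over $\F_4$.
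\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The ring $\Z G$ has \textit{projective cancellation} (PC) if any two stably isomorphic finitely generated projective $\Z G$-modules are isomorphic. It has \textit{stably free cancellation} (SFC) if every finitely generated stably free $\Z G$-module is free. Thus PC implies SFC. These properties are what is needed to pass from a class in $K_0(\Z G)$ to an actual module, for example in the homotopy classification of $2$-complexes \cite{Jo03} or in the study of normal integral bases \cite{Ta81}.

By a theorem of Jacobinski \cite{Ja68}, PC can only fail if $G$ maps onto a \textit{binary polyhedral group}, that is, a quaternion group $Q_{4n}$ with $n\ge2$ or one of the binary tetrahedral, octahedral and icosahedral groups $\wt T$, $\wt O$, $\wt I$. Both PC and SFC pass to quotient groups (Fr\"ohlich \cite{Fr75}, Swan \cite[Theorem A10]{Sw83}), so a classification amounts to a list of forbidden quotients. The known ones are due to Swan \cite{Sw83}, Chen \cite{Ch86} and Bley--Hofmann--Johnston \cite{BHJ24}, who also determined SFC for all groups of order at most $383$. Nicholson \cite[Theorems A and B]{Ni24} proved that the known list is complete among groups with no quotient $\wt T$, $\wt O$ or $\wt I$, and among groups with a quotient $C_2^2$. Outside these two classes, infinitely many cases remained open.

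In this article we complete the classification. The statement involves three new families of groups. Write
\[ \wt T/\{\pm1\}=A_4=\F_4\rtimes\F_4^\times,\qquad \wt O/\{\pm1\}=S_4=\F_2^2\rtimes S_3 .\]
For $k\ge2$, let $\wt T_{[k]}\le\wt T^k$ and $\wt O_{[k]}\le\wt O^k$ be the preimages of the subgroups
\[ \{((v_1,\sigma),\dots,(v_k,\sigma)) : v_1+\dots+v_k=0\} \]
of $A_4^k$ and $S_4^k$ respectively. For a \textit{code}, i.e.\ an $\F_4$-subspace $\CC\le\F_4^n$, let $\wh T(\CC)\le \wt T^n$ be the preimage of $\CC\rtimes\F_4^\times\le A_4^n$, where $\F_4^\times$ is embedded diagonally. Let $\wt T(\CC)$ be the subgroup of $\wh T(\CC)$ generated by the elements of order three. Finally, put
\[ \CC^{(3)}=\operatorname{span}_{\F_4}\{ab\bar c : a,b,c\in\CC\}\le\F_4^n, \]
where products are coordinatewise and $\bar c=c^2$. A code is \textit{projective} if its $n$ coordinate functions are non-zero and pairwise non-proportional. We call it \textit{deficient} if it is projective and $\CC^{(3)}\ne\F_4^n$.

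\begin{thmx}\label{thm:A}
For every finite group $G$, the following are equivalent:
\begin{clist}{(i)}
\item $\Z G$ has projective cancellation
\item $\Z G$ has stably free cancellation
\item None of the following groups is a quotient of $G$:
\begin{clist}{(a)}
\item $Q_{4n}$ for $n\ge6$, $Q_{4n}\times C_2$ for $2\le n\le5$, $\wt T\times C_2^2$, $\wt O\times C_2$, $\wt I\times C_2^2$, $G_{(32,14)}$, $G_{(36,7)}$, $G_{(64,14)}$, $G_{(100,7)}$
\item $\wt O_{[k]}$ and $\wt T_{[k]}\times C_2$ for $k\ge3$
\item $\wt T(\CC)$ for $\CC$ a deficient code.
\end{clist}
\end{clist}
\end{thmx}

The notation $G_{(n,m)}$ refers to the Small Groups library \cite{BEO02}. For instance, $G_{(36,7)}$ and $G_{(100,7)}$ are the groups $C_p^2\rtimes C_4$ for $p=3$ and $p=5$, where a generator of $C_4$ acts by inversion.

\begin{remark}\label{rem:after-A}
(1) The equivalence of (i) and (ii) answers \cite[Question 1.3]{Ni24}. It is false for general orders \cite{SV19}.

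(2) The groups in (a) are the previously known ones. Each has an abelianisation of order divisible by four. The groups $\wt O_{[k]}$, $\wt T_{[k]}\times C_2$ and $\wt T(\CC)$ in (b) and (c) have abelianisations $C_2$, $C_6$ and $C_3$ respectively (see Section \ref{ss:families}), so none of them has a quotient in (a).

(3) Deficient codes exist. The code of dimension $3$ and length $21$ whose coordinates are the points of the projective plane over $\F_4$ has $\dim\CC^{(3)}\le 6\cdot3<21$. We do not claim that the list in (c) is irredundant.
\end{remark}

Let $m_{\HH}(G)$ be the number of simple components of $\R G$ isomorphic to the quaternions $\HH$. As in \cite{Ni24}, a quotient $H$ of $G$ is an \textit{Eichler quotient} if $m_{\HH}(G)=m_{\HH}(H)$. The next result answers \cite[Question 1.4]{Ni24}. It was previously known under additional hypotheses on $H$, see \cite[Theorem A]{Ni21} and \cite[Theorems C and D]{Ni24}.

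\begin{thmx}\label{thm:B}
Let $H$ be an Eichler quotient of a finite group $G$. Then $\Z G$ has {\normalfont PC} if and only if $\Z H$ has {\normalfont PC}. The same holds for {\normalfont SFC}.
\end{thmx}

We take the following two results from the literature. Both depend in part on computer calculations. The new arguments in this article use none.

\begin{thm}[Swan, Chen, Bley--Hofmann--Johnston; see {\cite[Corollary 1.3]{BHJ24}}]\label{thm:known-fail}
If $G$ has a quotient in the list {\normalfont(a)}, then $\Z G$ does not have {\normalfont SFC}.
\end{thm}

\begin{thm}[Nicholson {\cite[Theorem B]{Ni24}}]\label{thm:known-hold}
If $G$ has a quotient $C_2^2$ and no quotient in the list {\normalfont(a)}, then $\Z G$ has {\normalfont PC}.
\end{thm}

\subsection*{Conventions}
Groups denoted by $G$ or $H$ are finite, and modules are finitely generated left modules. We write $O_p(G)$ for the largest normal $p$-subgroup of $G$. The labels (a), (b) and (c) for lists of groups always refer to Theorem \ref{thm:A}.

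\subsection{A cancellation theorem for orders}

Suppose that $G$ has no quotient $C_2^2$ and no quotient in (a). Then its binary polyhedral quotients are among
\begin{equation}\label{eq:five}
Q_{12},\quad Q_{20},\quad \wt T,\quad \wt O,\quad \wt I .
\end{equation}
Each of these five groups $H$ spans an order $\M_H$ in a totally definite quaternion algebra. In Section \ref{ss:five} we single out a two-sided ideal $\fa_H\subseteq\M_H$ such that $H$ maps onto the units of reduced norm one modulo $\fa_H$.

\begin{thmx}\label{thm:C}
Let $\La$ be a $\Z$-order in a semisimple $\Q$-algebra $D_1\times\dots\times D_r\times B$, where the $D_i$ are totally definite quaternion algebras and $B$ has no component of this kind. Let $\Gamma$ be the image of $\La$ in $D_1\times\dots\times D_r$. Suppose that:
\begin{clist}{(i)}
\item For each $i$, the image of $\La$ in $D_i$ is $\M_{H_i}$ for some $H_i$ in \eqref{eq:five}
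\item For all but at most one $i$, the order $\Gamma$ contains $0\times\dots\times\fa_{H_i}\times\dots\times0$.
\end{clist}
Then stably isomorphic locally free $\La$-modules are isomorphic.
\end{thmx}

The closest earlier result is Swan's \cite[Theorem 13.1]{Sw83}, in which $\Gamma$ is required to be maximal. Our proof also rests on strong approximation. It produces the local units it needs as unipotent elements and commutators, and these lift along any surjection of $p$-adic orders. For this reason there is no hypothesis on $K_1$ or on two-sided ideals as in \cite[Theorem C]{Ni24}.

\subsection{Two obstructions to cancellation}

For $\La=\Z G$, we show that (ii) can only fail if $G$ has a quotient in the list of Theorem \ref{thm:A}. It then remains to find non-free stably free modules for the groups in (b) and (c). For the tetrahedral families the obstruction is a congruence modulo $4$ in a power of the Hurwitz order. For $\wt O_{[k]}$ it also involves the other components of $\Q G$. There we show that a certain product of reduced norms cannot be an odd power of $(1+\sqrt2)^2$, using a simple case of the integral logarithm of Oliver and Taylor \cite{Ol88,Ta84}.

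\subsection{Consequences}

The first corollary settles the $49$ groups of order at most $1023$ left open in \cite{BHJ24}. The second deals with the groups left open in \cite[Section 1.3]{Ni24}.

\begin{corollary}\label{cor:small}
Let $|G|<1536$. Then $\Z G$ fails {\normalfont PC} if and only if $G$ has a quotient in {\normalfont(a)} or is one of the two groups $\wt O_{[3]}$ and $\wt T_{[3]}\times C_2$ of order $768$.
\end{corollary}

\begin{corollary}\label{cor:open}
The ring $\Z G$ has {\normalfont PC} if $G$ is $Q_8\rtimes\wt T^n$ for some $n\ge1$, or one of $\wt I\times C_2$, $G_{(96,66)}$, $G_{(384,18129)}$, $G_{(1152,155476)}$, $\wt T\times Q_{12}$, $\wt T\times Q_{20}$, $\wt T\times\wt O$, $\wt T^2\times C_2$, $(Q_8\rtimes\wt T)\times C_2$.
\end{corollary}

Here $\wt T^n$ acts on $Q_8$ through the product of the $n$ coordinate maps $\wt T^n\to C_3$. We also prove that every proper quotient of $\wt O_{[k]}$, $k\ge3$, has PC (Proposition \ref{prop:minimal}). So adding finitely many groups to (a) could never give a complete list.

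\subsection*{Organisation of the paper}
Part \ref{p:orders} is about orders and proves Theorem \ref{thm:C}. Part \ref{p:groups} contains the group theory needed to apply it to $\Z G$. In Part \ref{p:fail} we show that SFC fails for the new families and deduce the results stated above.

\part{Cancellation for orders}\label{p:orders}

\section{Locally free modules and quaternion orders}

\subsection{Preliminaries on id\`eles}

Let $\La$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra $A$. Put $\La_p=\Z_p\otimes\La$, $\wh\La=\prod_p\La_p$ and $\wh A=\Q\otimes\wh\La$. We write $\nu$ for the reduced norm, taken in each simple component. A superscript $1$ denotes the group of units with $\nu=1$. For $x\in\wh A^\times$, let $P_x=A\cap\wh\La x$. The following is due to Fr\"ohlich \cite{Fr75}; see also \cite[Section 49]{CR87}.

\begin{thm}\label{thm:frohlich}
Every non-zero locally free $\La$-module is isomorphic to $P_x\oplus\La^n$ for some $x\in\wh A^\times$ and $n\ge0$. For $x,y\in\wh A^\times$:
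\begin{clist}{(i)}
\item $P_x\cong P_y$ if and only if $y\in\wh\La^\times xA^\times$
\item $P_x$ and $P_y$ are stably isomorphic if and only if $\nu(y)\in\nu(\wh\La^\times xA^\times)$.
\end{clist}
\end{thm}

Projective $\Z G$-modules are locally free \cite{Sw60}, so the conclusion of Theorem \ref{thm:C} for $\La=\Z G$ is PC. We also need the strong approximation theorem (see \cite[Section 51]{CR87} or \cite{Sw80}).

\begin{thm}[Eichler, Kneser]\label{thm:SA}
If no simple component of the semisimple $\Q$-algebra $B$ is a totally definite quaternion algebra, then $B^1$ is dense in $\wh B^1$.
\end{thm}

\subsection{Local division algebras}

Let $\Delta$ be the maximal order of the quaternion division algebra over $\Q_p$. Then $\Delta=W\oplus W\pi$, where $W$ is the unramified quadratic extension of $\Z_p$, $\pi^2=-p$ and $\pi w=\bar w\pi$ for $w\in W$. For $m\ge1$ let $U_m=1+\pi^m\Delta$. We identify $U_m/U_{m+1}$ with $\F_{p^2}$ by $1+b\pi^m\mapsto b$. The next lemma is standard (compare \cite{Ri70}).

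\begin{lemma}\label{lem:division}
The image of $U_m^1$ in $U_m/U_{m+1}$ is $\F_{p^2}$ if $m$ is odd, and is the subgroup of elements of trace zero if $m$ is even. For $n$ odd, $U_n^1$ is the closure of the commutator subgroup $[\Delta^\times,U_n]$.
\end{lemma}

\begin{proof}
Let $\zeta\in W$ be a root of unity of order $p^2-1$. Modulo $U_{m+1}$ we have
\begin{align*}
[\zeta,1+b\pi^m]&\equiv1+(\zeta\bar\zeta^{-1}-1)b\pi^m &&\text{for $m$ odd},\\
[1+\pi,1+b\pi^{m-1}]&\equiv1+(\bar b-b)\pi^m &&\text{for $m$ even}.
\end{align*}
These give all of $\F_{p^2}$ and all elements of trace zero respectively. If $m$ is even and $x\equiv1+b\pi^m$, then $\nu(x)\equiv1+(b+\bar b)\pi^m \bmod p^{m/2+1}$, so $\nu(x)=1$ forces $b$ to have trace zero in $\F_{p^2}$. This proves the first claim. It also shows that, for $n$ odd, the subgroup $[\Delta^\times,U_n]$ of $U_n^1$ has the same graded pieces as $U_n^1$, and so is dense in it.
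\end{proof}

\subsection{Five quaternion orders}\label{ss:five}

For $H$ in \eqref{eq:five}, the algebra $\Q H$ has exactly one simple component $D_H$ which is a totally definite quaternion algebra, and $H$ embeds in $D_H^1$. Let $F$ be its centre and let $\M_H\subseteq D_H$ be the $\Z$-span of $H$. These orders are classical (see \cite{Sw83,Vi80}) and are described in the table below. There $p$ is a chosen prime, and $J$ is the preimage in $\M_H$ of the Jacobson radical of $(\M_H)_p$. The last column defines $\fa_H$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
H&F&\text{finite ramification of }D_H&\M_H&p&\M_H/J&\fa_H\\ \hline
Q_{12}&\Q&3&\text{maximal}&3&\F_9&J\\
Q_{20}&\Q(\sqrt5)&\text{none}&\text{Eichler of level }\sqrt5&5&\F_5\times\F_5&J\\
\wt T&\Q&2&\text{maximal}&2&\F_4&J^3\\
\wt O&\Q(\sqrt2)&\text{none}&\text{maximal}&2&M_2(\F_2)&J=(\sqrt2)\\
\wt I&\Q(\sqrt5)&\text{none}&\text{maximal}&2&M_2(\F_4)&J=(2)\\ \hline
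\end{array}
\]
At every prime $q\ne p$ we have $(\M_H)_q\cong M_2(\Z_q\otimes\OO_F)$. For every prime $q$, the kernel of the action of $H$ on $(\M_H)_q$ modulo its radical is $O_q(H)$. Define
\[ K_H=\wh\M_H^1\cap(1+\wh\fa_H), \]
which is a normal subgroup of $\wh\M_H^\times$.

\begin{lemma}\label{lem:five}
For $H$ in \eqref{eq:five}, we have
\[ \M_H^\times=\OO_F^\times\cdot H,\qquad \wh D_H^\times=\wh\M_H^\times D_H^\times,\qquad \wh D_H^1=K_HD_H^1 .\]
\end{lemma}

\begin{proof}
We drop the subscript $H$. The group $\M^1$ is a binary polyhedral group which contains $H$ and has traces in $F$. By the list of these groups, either $\M^1=H$, or $H=Q_{20}$ and $\M^1\cong\wt I$. The latter is impossible because $\wt I$ spans a maximal order. Every totally positive unit of $\OO_F$ is a square, so $\M^\times=\OO_F^\times H$.

We have $\zeta_F(-1)=-\frac1{12},\frac1{12},\frac1{30}$ for $F=\Q,\Q(\sqrt2),\Q(\sqrt5)$. Eichler's mass formula \cite[Chapter V]{Vi80} therefore gives the masses $\frac16,\frac1{10},\frac1{12},\frac1{24},\frac1{60}$ for the five orders. In each case this is $2/|H|=1/[\M^\times:\OO_F^\times]$, the contribution of the trivial ideal class. So $\M$ has class number one, which is the second claim.

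Let $z\in\wh D^1$ and write $z=md$ with $m\in\wh\M^\times$ and $d\in D^\times$. Then $\nu(d)$ is a totally positive unit, say $\eta^2$, and $z=(m\eta)(\eta^{-1}d)\in\wh\M^1D^1$. It remains to show that $\wh\M^1=K_HH$. By the table and Lemma \ref{lem:division}, the orders of the five groups $\wh\M^1/K_H$ are at most $4,4,24,6,60$. These are the orders of the images of $H$. Indeed, the image is $H/O_p(H)$ when $\fa_H=J$, and $\wt T$ injects because $-1\notin1+J^3$.
\end{proof}

\section{The cancellation theorem}

Let $\La\subseteq A=D_1\times\dots\times D_r\times B$ satisfy condition (i) of Theorem \ref{thm:C}, and write $\M_i$, $\fa_i$, $K_i$ for $\M_{H_i}$, $\fa_{H_i}$, $K_{H_i}$. For $I\subseteq\{1,\dots,r\}$, let $\rho_I\colon A\to\prod_{j\in I}D_j$ be the projection, and put $\rho_i=\rho_{\{i\}}$. If $i\in I$, we regard $\fa_i$ as a subset of this product by putting $0$ in the other coordinates, and $K_i$ as a subgroup of its id\`eles by putting $1$ in the other coordinates.

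\subsection{Lifting units of reduced norm one}

\begin{lemma}\label{lem:lift}
Let $i\in I$. If $\fa_i\subseteq\rho_I(\La)$, then $K_i\subseteq\rho_I(\wh\La^1)$.
\end{lemma}

\begin{proof}
We work at one prime $q$ at a time. Put $\M=(\M_i)_q$ and $\fb=(\fa_i)_q$. Let $K'\le\M^1$ consist of those elements which, placed in coordinate $i$, lie in $\rho_I(\La_q^1)$. We must show that $\M^1\cap(1+\fb)\subseteq K'$. Recall that units and idempotents lift along surjections of $\Z_q$-orders. In particular $K'$ is normal in $\M^\times$. It is closed since $\La_q^1$ is compact.

Suppose first that $\M$ is the maximal order of a division algebra. Then $1+\fb=U_n$ with $n=1$ or $3$. An element of $U_n$ placed in coordinate $i$ is a unit of $\rho_I(\La_q)$, so it lifts to $\La_q^\times$. Its commutator with any other unit of $\La_q$ has reduced norm one, and has trivial image in the coordinates $j\in I\setminus\{i\}$. Hence $[\M^\times,U_n]\subseteq K'$, and Lemma \ref{lem:division} applies.

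Otherwise $\M$ is a subring of $M_2(R)$, with $R=\Z_q\otimes\OO_F$, which contains the upper triangular matrices. Lift the idempotent $\diag(1,0)$ to an idempotent $e\in\La_q$. Given $b\in\fb$, choose $\wt b\in\La_q$ with $\rho_I(\wt b)=b$. The elements $1+e\wt b(1-e)$ and $1+(1-e)\wt be$ are unipotent, so they lie in $\La_q^1$. Hence $K'$ contains every elementary matrix $e_{12}(\cdot)$, $e_{21}(\cdot)$ in $1+\fb$. If $\fb=\M=M_2(R)$, these generate $\SL_2(R)$ and we are done.

In the remaining cases $R$ is a discrete valuation ring with maximal ideal $\mathfrak p$, and
\[ \fb=\begin{pmatrix}\mathfrak p&\mathfrak p\\ \mathfrak p&\mathfrak p\end{pmatrix}\qquad\text{or}\qquad \fb=\begin{pmatrix}\mathfrak p&R\\ \mathfrak p&\mathfrak p\end{pmatrix}. \]
An element of $\M^1\cap(1+\fb)$ with top left entry $1+a$ is the product of a lower elementary matrix in $1+\fb$, the matrix $\diag(1+a,(1+a)^{-1})$, and an upper elementary matrix in $1+\fb$. For every $a\in\mathfrak p$, the element $e_{12}(1)e_{21}(a)e_{12}(-1)$ lies in $K'\cap(1+\fb)$ and has top left entry $1+a$. So $K'$ contains all the diagonal factors as well.
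\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $x,y\in\wh A^\times$ be such that $P_x$ and $P_y$ are stably isomorphic. By Theorem \ref{thm:frohlich} it is enough to show that $P_x\cong P_y$, and we are free to move $x$ and $y$ within their double cosets. By Lemma \ref{lem:five} we may assume that $\rho_i(x)\in\wh\M_i^\times$ for all $i$. We may then assume that $\nu(y)=\nu(x)$.

Fix $i$. We have $\rho_i(x^{-1}y)\in\wh D_i^1=K_iD_i^1$, and $\rho_i(x)$ normalises $K_i$. So
\[ \rho_i(y)=\kappa\,\rho_i(x)\,d\qquad\text{for some }\kappa\in K_i,\ d\in D_i^1 .\]
By Lemma \ref{lem:lift} with $I=\{i\}$, there is $u\in\wh\La^1$ with $\rho_i(u)=\kappa$. Regard $d$ as an element of $A^1$ with $1$ in the other components. Replacing $y$ by $u^{-1}yd^{-1}$ preserves $\nu(y)$ and achieves $\rho_i(y)=\rho_i(x)$. If $\fa_i\subseteq\Gamma$, then Lemma \ref{lem:lift} with $I=\{1,\dots,r\}$ lets us choose $u$ so that this step does not change $\rho_j(y)$ for $j\ne i$.

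Carry out this step first for the exceptional index in (ii), if there is one, and then for the others. We arrive at $x^{-1}y\in\wh B^1$. The subgroup $\wh B^1\cap x^{-1}\wh\La^\times x$ is open in $\wh B^1$. So by Theorem \ref{thm:SA} we have $x^{-1}y=(x^{-1}ux)b$ with $u\in\wh\La^\times$ and $b\in B^1$. Thus $y=uxb$ and $P_x\cong P_y$. \qed

\part{Group theory and integral group rings}\label{p:groups}

\section{Subdirect products of binary polyhedral groups}

\subsection{The new families}\label{ss:families}

We realise $\wt T=Q_8\rtimes\langle\omega\rangle$ inside $\HH$, with $Q_8=\{\pm1,\pm\bi,\pm\bj,\pm\bk\}$ and $\omega=\frac12(-1+\bi+\bj+\bk)$. We realise $\wt O$ as the group generated by $\wt T$ and $\pi/\sqrt2$, where $\pi=\bi-\bj$. Then
\[ \Delta=(\M_{\wt T})_2=W\oplus W\pi,\qquad W=\Z_2[\omega],\qquad \pi^2=-2,\qquad \pi\omega=\bar\omega\pi .\]
Reduction modulo $2$ identifies $\wt T/\{\pm1\}$ with $(\Delta/2\Delta)^\times$. We identify $Q_8/\{\pm1\}$ with $\F_4=W/2W$ by sending $g\equiv1+v\pi \bmod 2$ to $v$. Conjugation by $\omega$ is then multiplication by $\bar\omega$.

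For $H\in\{\wt T,\wt O,\wt I\}$, every automorphism of $H/\{\pm1\}$ lifts to $H$. This is seen from the action of $\wt O$ on $\wt T$ and on itself, and the action of $\mathrm{GL}_2(\F_5)$ on $\wt I=\SL_2(\F_5)$. So the choice of identifications does not affect the groups defined in the introduction.

For $H=\wt T$ or $\wt O$, write $H/\{\pm1\}=V\rtimes S$, where $V=Q_8/\{\pm1\}$ and $S=\F_4^\times$ or $S_3$. Write $H_{[k]}$ for $\wt T_{[k]}$ or $\wt O_{[k]}$ accordingly.

\begin{lemma}\label{lem:Hk}
Let $k\ge3$. A subgroup of $H_{[k]}$ which maps onto $H_{[k]}/\{\pm1\}^k$ is equal to $H_{[k]}$. The abelianisation of $H_{[k]}$ is that of $S$.
\end{lemma}

\begin{proof}
Let $i,j,l$ be distinct indices and let $v,v'$ be a basis of $V$ over $\F_2$. The subgroup contains an element $g$ whose image lies in $V^k$ and is $v$ in coordinates $i,j$ and zero elsewhere. It also contains an element $g'$ whose image is $v'$ in coordinates $i,l$ and zero elsewhere. Then $[g,g']$ is $-1$ in coordinate $i$ and $1$ elsewhere. So the commutator subgroup contains $\{\pm1\}^k$. Both claims follow, the second because $\omega-1$ acts invertibly on every $S$-submodule of $V^k$.
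\end{proof}

\begin{lemma}\label{lem:TC}
Let $\CC\le\F_4^n$ be a code. A subgroup of $\wh T(\CC)$ maps onto $\CC\rtimes\F_4^\times$ if and only if it contains $\wt T(\CC)$. Among these subgroups, $\wt T(\CC)$ is the only one with no quotient $C_2$.
\end{lemma}

\begin{proof}
The group $\CC\rtimes\F_4^\times$ is generated by elements of order three, and each has a unique lift of order three. So $\wt T(\CC)$ maps onto it. Conversely, let $G'$ map onto it and let $g\in\wh T(\CC)$ have order three. Then $gs\in G'$ for some $s\in\{\pm1\}^n$, and so $g=(gs)^4\in G'$. The last claim holds because $G'/\wt T(\CC)$ is a $2$-group and $\wt T(\CC)$ is generated by elements of order three.
\end{proof}

In particular $\wt T(\CC)$ has abelianisation $C_3$. For $k\ge3$ the two lemmas also give $\wt T_{[k]}=\wt T(\EE_k)$, where $\EE_k=\{c\in\F_4^k:\sum c_i=0\}$.

\subsection{Families of quotients}

\begin{lemma}\label{lem:twist}
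Let $H\in\{\wt T,\wt O,\wt I\}$ and let $\rho,\rho'\colon G\twoheadrightarrow H$ satisfy $\rho^{-1}(\pm1)=\rho'^{-1}(\pm1)$. Then $\rho'=\varepsilon\cdot(\alpha\circ\rho)$ for some $\alpha\in\Aut(H)$ and $\varepsilon\in\Hom(G,\{\pm1\})$. If $H=\wt O$ and $G$ has no quotient $C_2^2$, then $\ker\rho'=\ker\rho$.
\end{lemma}

\begin{proof}
The induced maps to $H/\{\pm1\}$ differ by an automorphism, which lifts to some $\alpha$. This gives the first claim. In the situation of the second, $\varepsilon$ is either trivial or the composite of $\rho$ with the sign character of $S_4$. In both cases it is trivial on $\rho^{-1}(\pm1)$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $H=\wt T$ or $\wt O$. Let $\rho_1,\dots,\rho_n\colon G\twoheadrightarrow H$ be such that $N=\rho_j^{-1}(Q_8)$ is independent of $j$ and the subgroups $\rho_j^{-1}(\pm1)$ are pairwise distinct. Then:
\begin{clist}{(i)}
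\item After composing each $\rho_j$ with an automorphism of $H$, the image of $G$ in $(V\rtimes S)^n$ is $X\rtimes S$, where $S$ is diagonal and $X\le V^n$ is the image of $N$
\item Either $X=V^n$, or $G$ has a quotient $H_{[k]}$ with $k\ge3$.
\end{clist}
\end{lemma}

\begin{proof}
(i) Automorphisms of $S$ are induced by automorphisms of $H$. So we may assume that $\rho_j(g)$ has image $(v_j(g),\sigma(g))$ with $\sigma$ independent of $j$. Then $v=(v_1,\dots,v_n)\colon G\to V^n$ is a crossed homomorphism and $X=v(N)$ is an $S$-submodule. Modulo $X$, the map $v$ factors through $G/N=S$. We have $H^1(S;V^n/X)=0$, since the normal subgroup of order three acts without non-zero fixed points on the $2$-group $V^n/X$. So after conjugating by an element of $Q_8^n$ we have $v(G)=X$.

(ii) The $S$-module $V$ is simple, and $\End_S(V)$ is $\F_4$ if $H=\wt T$ and $\F_2$ if $H=\wt O$. If $X\ne V^n$, then $X$ satisfies a non-trivial relation $\sum\lambda_jv_j=0$ with $\lambda_j\in\End_S(V)$. Choose one with minimal support, say $\{1,\dots,k\}$. If $H=\wt T$, conjugate each $\rho_j$ by a power of $\omega$ to make $\lambda_j=1$ for $j\le k$. By minimality, $X$ maps onto any $k-1$ of the first $k$ factors. So its image in $V^k$ is $\{v_1+\dots+v_k=0\}$. We have $k\ne1$ since $\rho_1(N)=Q_8$, and $k\ne2$ since $\rho_1^{-1}(\pm1)\ne\rho_2^{-1}(\pm1)$. By Lemma \ref{lem:Hk}, the image of $G$ in $H^k$ is $H_{[k]}$.
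\end{proof}

\section{Application to integral group rings}

In this section we prove the following.

\begin{thm}\label{thm:hold}
Suppose that $G$ has no quotient $C_2^2$ and no quotient in {\normalfont(a)}, {\normalfont(b)} or {\normalfont(c)}. Then $\Z G$ has {\normalfont PC}.
\end{thm}

We verify the hypotheses of Theorem \ref{thm:C}. Let $\rho_i\colon\Q G\to D_i$, $1\le i\le r$, be the projections onto the totally definite quaternion components, and let $\Gamma$ be the image of $\Z G$ in their product. The group $H_i=\rho_i(G)$ is a non-abelian finite subgroup of $\HH^\times$, so it is binary polyhedral. Since $Q_8$ and $Q_{16}$ map onto $C_2^2$, it is one of the groups \eqref{eq:five}. Hence $\rho_i(\Z G)=\M_{H_i}$, which is condition (i). As $\Q H_i$ has only one totally definite quaternion component, the restrictions of the $\rho_i$ to $G$ have pairwise distinct kernels. We keep the notation $\M_i$, $\fa_i$, $\rho_I$ of the previous part.

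\subsection{Quaternionic quotients}

\begin{lemma}\label{lem:one}
At most one $H_i$ is $Q_{12}$ or $Q_{20}$.
\end{lemma}

\begin{proof}
Suppose that $H_1=C_p\rtimes C_4$ and $H_2=C_q\rtimes C_4$ with $p,q\in\{3,5\}$. The Sylow $2$-subgroup of $G^{\mathrm{ab}}$ is cyclic, so the two maps $G\to C_4$ have the same kernel $N$. The maps $N\to C_p$ and $N\to C_q$ are onto and have distinct kernels, so $N$ maps onto $C_p\times C_q$. The image of $G$ in $H_1\times H_2$ is therefore $(C_p\times C_q)\rtimes C_4$, with a generator of $C_4$ acting by inversion. This is $G_{(36,7)}$, $G_{(100,7)}$ or $Q_{60}$, each of which is in (a).
\end{proof}

It now suffices to show that $\fa_i\subseteq\Gamma$ whenever $H_i$ is $\wt T$, $\wt O$ or $\wt I$. Fix such an $i$. The inclusion can be checked one prime at a time.

\subsection{Reduction to one block at the prime two}

\begin{lemma}\label{lem:blocks}
Let $q$ be a prime and let $I\subseteq\{1,\dots,r\}$ have complement $I'$. Suppose that, for $j\in I$ and $l\in I'$, no simple $\Z_qG$-module is a module over both $(\M_j)_q$ and $(\M_l)_q$. Then $\Gamma_q=\rho_I(\Z_qG)\times\rho_{I'}(\Z_qG)$.
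\end{lemma}

\begin{proof}
The kernels of $\rho_j$ and $\rho_l$ on $\Z_qG$ lie in no common maximal ideal, so they are comaximal. Hence so are the kernels of $\rho_I$ and $\rho_{I'}$, and the Chinese remainder theorem applies.
\end{proof}

Let $q$ be odd. If $H_j$ is $\wt T$, $\wt O$ or $\wt I$, then every non-trivial normal subgroup of $H_j$ contains $-1$, so $H_j$ acts faithfully on each simple $(\M_j)_q$-module. Also $H_i$ is not a quotient of $Q_{12}$ or $Q_{20}$. As the kernels of the $\rho_j$ on $G$ are distinct, Lemma \ref{lem:blocks} applies with $I=\{i\}$. Hence $(\M_i)_q\subseteq\Gamma_q$.

Let $q=2$. Each $(\M_j)_2$ has a unique simple module, and the kernel of the action of $G$ on it is $N_j=\rho_j^{-1}(O_2(H_j))$. For the five groups in \eqref{eq:five}, the quotient $G/N_j$ is respectively $S_3$, the dihedral group of order ten, $C_3$, $S_3$ and $A_5$. Put
\[ N=N_i,\qquad I=\{j:N_j=N\}. \]
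By Lemma \ref{lem:blocks}, it remains to show that
\begin{equation}\label{eq:goal}
(\fa_i)_2\subseteq\rho_I(\Z_2G).
\end{equation}
For this it is enough to find $y\in\Z G$ such that $\rho_j(y)=0$ for all $j\in I\setminus\{i\}$ and the two-sided ideal of $\M_i$ generated by $\rho_i(y)$ contains $\fa_i$.

\subsection{Proof of Theorem \ref{thm:hold}}

If $G$ has a quotient $C_2$, let $\varepsilon\colon G\twoheadrightarrow\{\pm1\}$ be the unique surjection. There are four cases.

\smallskip
\textit{Case 1: $H_i=\wt I$.} If $I=\{i\}$ there is nothing to prove. Otherwise Lemma \ref{lem:twist} shows that $\varepsilon$ exists and $I=\{i,i'\}$, where $\rho_{i'}$ is $\varepsilon\rho_i$ up to an automorphism. Since $\wt I$ has no quotient $C_2$, there is $s\in G$ with $\rho_i(s)=1$ and $\varepsilon(s)=-1$. Then $y=1+s$ has $\rho_i(y)=2$ and $\rho_{i'}(y)=0$.

\smallskip
\textit{Case 2: $H_i=\wt O$.} For $j\in I$, the group $H_j$ is $\wt O$ or $Q_{12}$. In the latter case $\rho_j(N)=\{\pm1\}$. By Lemma \ref{lem:twist}, the $\rho_j$ with $j\in I$ and $H_j=\wt O$ satisfy the hypotheses of Lemma \ref{lem:dichotomy}. Since $G$ has no quotient $\wt O_{[k]}$ with $k\ge3$, there is $g\in N$ with $\rho_i(g)=\pm\bi$ and $\rho_j(g)=\pm1$ for all $j\in I\setminus\{i\}$. Choose $t\in G$ such that $\rho_i(t)$ conjugates $\bi$ to $\bj$, and put $y=g-tgt^{-1}$. Then $\rho_j(y)=0$ for $j\in I\setminus\{i\}$. Moreover $\rho_i(y)=\pm\pi$, which is $\sqrt2$ times a unit of $\M_i$.

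\smallskip
\textit{Case 3: $H_i=\wt T$ and $G$ has a quotient $C_2$.} Here $H_j=\wt T$ for all $j\in I$. The group $G$ has no quotient $\wt T_{[k]}$ with $k\ge3$. Indeed, $\wt T_{[k]}$ has no quotient $C_2$ by Lemma \ref{lem:Hk}, so $G$ would otherwise map onto $\wt T_{[k]}\times C_2$. Apply Lemma \ref{lem:dichotomy} to a family of maps $\rho_j$, $j\in I$, which includes $\rho_i$ and contains one map for each of the subgroups $\rho_j^{-1}(\pm1)$. We obtain $g\in N$ such that $\rho_i(g)=\pm\bi$, and $\rho_j(g)=\pm1$ for all $j\in I$ with $\rho_j^{-1}(\pm1)\ne\rho_i^{-1}(\pm1)$. By Lemma \ref{lem:twist}, the only remaining map is $\varepsilon\rho_i$, up to an automorphism. Choose $s$ as in Case 1 and $t$ as in Case 2, and put
\[ y=(1+s)(g-tgt^{-1}). \]
Then $\rho_j(y)=0$ for $j\in I\setminus\{i\}$, and $\rho_i(y)=\pm2\pi$ generates $\fa_i=J^3$.

\smallskip
\textit{Case 4: $H_i=\wt T$ and $G$ has no quotient $C_2$.} Let $n=|I|$. By Lemma \ref{lem:twist}, the subgroups $\rho_j^{-1}(\pm1)$ for $j\in I$ are pairwise distinct. Automorphisms of $\wt T$ extend to $\M_{\wt T}$. So by Lemma \ref{lem:dichotomy} (i) we may assume that $G$ has image $\CC\rtimes\F_4^\times$ in $A_4^n$ for some code $\CC$. This code is projective, because the subgroups $\rho_j^{-1}(\pm1)$ of $N$ are proper and distinct. By Lemma \ref{lem:TC} we have $\rho_I(G)=\wt T(\CC)$. As $G$ has no quotient in (c), it follows that $\CC^{(3)}=\F_4^n$.

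Put $\Omega=\rho_I(\Z_2G)\subseteq\Delta^n$. It contains the diagonal copy of $W$. For $m\ge1$, let $X_m\le\F_4^n$ be the $\F_4$-subspace of those $c$ such that some element of $\Omega$ is congruent to $c\pi^m$ modulo $\pi^{m+1}\Delta^n$. The elements $\rho_I(g)-1$ for $g\in N$ show that $\CC\subseteq X_1$. Multiplying elements of $\Omega$ shows that $c\bar x\in X_{m+1}$ for $c\in\CC$ and $x\in X_m$. Hence $X_3\supseteq\CC^{(3)}=\F_4^n$. No coordinate vanishes on $\CC$, so by induction $X_m=\F_4^n$ for all $m\ge3$. Since $\Omega$ is closed, it contains $\pi^3\Delta^n$.

\smallskip
This proves \eqref{eq:goal} in all cases. By Lemma \ref{lem:one} and Theorem \ref{thm:C}, $\Z G$ has PC. \qed

\part{Non-cancellation and the classification}\label{p:fail}

\section{The tetrahedral families}

Both obstructions start from the following consequence of SFC.

\begin{lemma}\label{lem:test}
Let $\rho\colon\Q G\to D$ be the projection onto a product of simple components, and let $\M\subseteq D$ be an order containing $\rho(G)$. Suppose that $\Z G$ has {\normalfont SFC}. Then for every $z\in\M_2^1$ there are $u\in(\Z_2G)^\times$ and $m\in\M^\times$ such that:
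\begin{clist}{(i)}
\item $\rho(u)=zm$
\item $\det\phi(u)=\pm1$ for every permutation representation $\phi$ of $G$.
\end{clist}
\end{lemma}

\begin{proof}
Let $x$ be the id\`ele of $\Q G$ which is $z$ in $\Q_2\otimes D$ and $1$ elsewhere. Then $\nu(x)=1$, so $P_x$ is stably free and hence free. By Theorem \ref{thm:frohlich}, there is $a\in(\Q G)^\times$ such that $xa$ is a unit of $\wh{\Z G}$. Let $u$ be its component at $2$ and let $m=\rho(a)$. Then $m\in D\cap\wh\M^\times=\M^\times$. The map $\det\phi$ factors through $\nu$, so $\det\phi(xa)=\det\phi(a)$ lies in $\wh\Z^\times\cap\Q=\{\pm1\}$.
\end{proof}

For subsets $Y,Y'\subseteq\F_4^n$, let $YY'$ denote the $\F_4$-span of the coordinatewise products.

\begin{prop}\label{prop:tet}
Let $\CC\le\F_4^n$ be a code and let $Z\le\F_2^n$ be a subgroup. Let $G\le\wt T^n$ be generated by $\wt T(\CC)$ and the sign vectors $((-1)^{z_1},\dots,(-1)^{z_n})$ for $z\in Z$. Suppose that the $n$ projections $G\to\wt T$ are onto and have distinct kernels. If $\LL=\CC^{(3)}+Z\CC$ is not all of $\F_4^n$, then $\Z G$ does not have {\normalfont SFC}.
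\end{prop}

\begin{proof}
We first construct an order in $\Delta^n$ which contains $G$. Let $\Ss\le\F_4^n$ be spanned by $\one=(1,\dots,1)$, $\CC\ol\CC$ and $Z$. Since $c=cc\bar c$, we have $\CC\subseteq\LL$. Also $\ol\Ss=\Ss$ and $\Ss\CC\subseteq\LL$. Let $\Ss',\LL'\subseteq W^n$ be the full preimages of $\Ss$ and $\LL$. Choose a basis of $\CC$ and lift it to vectors $b_1,\dots,b_d$ with entries in $\{0,1,\omega,\bar\omega\}$. Define
\[ \Omega_0=W\one+2\Ss',\qquad \Omega_1=Wb_1+\dots+Wb_d+2\LL',\qquad \Omega=\Omega_0\oplus\Omega_1\pi\subseteq\Delta^n .\]
Then $\Omega_0$ is a ring stable under conjugation, $\Omega_0\Omega_1\subseteq\Omega_1$ and $2\Omega_1\ol\Omega_1\subseteq\Omega_0$. So $\Omega$ is a ring, and it contains $4\Delta^n$. The $b_j$ are independent modulo $2$ and lie in $\LL'$, so
\begin{equation}\label{eq:level3}
\Omega_1\cap2W^n=2\LL'.
\end{equation}

The coset $Q_8\omega$ contains four elements of order three, and they are distinct modulo $2$. One is $\omega$, and the other three are permuted cyclically by conjugation by $\omega$. So there are $\lambda\in2W$ and $\mu\in W^\times$ such that these four elements are
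\[ \omega(b)=\omega+\lambda b\bar b+\mu b\pi,\qquad b\in\{0,1,\omega,\bar\omega\}. \]
Applying this formula in each coordinate gives elements $\omega(0),\omega(b_1),\dots,\omega(b_d)$ of order three in $\wh T(\CC)$, all of which lie in $\Omega$. Their images generate $\CC\rtimes\F_4^\times$, so they generate $\wt T(\CC)$ by Lemma \ref{lem:TC}. The sign vectors coming from $Z$ lie in $\one+2\Ss'$. Hence $G\subseteq\Omega$.

Now suppose that $\Z G$ has SFC. The $n$ projections define distinct components of $\Q G$, so Lemma \ref{lem:test} applies with $\M=\M_{\wt T}^n$. Choose $y\in W^n\setminus\LL'$. By Lemma \ref{lem:division}, there is $z\in(\Delta^1)^n$ with $z\equiv1+2y\pi \bmod 4$. We obtain $m\in\wt T^n$ with $zm\in\Omega$.

The image of $\Omega$ modulo $2$ is $\F_4\one\oplus\CC\pi$, and its unit group is the image of $G$. Since $z\equiv1\bmod2$, it follows that $m=sg$ with $s\in\{\pm1\}^n$ and $g\in G$. Then $zs\in\Omega$, and $zs\equiv s+2y\pi\bmod4$. So $2y\in\Omega_1$, which contradicts \eqref{eq:level3}.
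\end{proof}

\begin{thm}\label{thm:tet}
{\normalfont SFC} fails for $\wt T(\CC)$ if $\CC$ is deficient, and for $\wt T_{[k]}\times C_2$ if $k\ge3$.
\end{thm}

\begin{proof}
If $\CC$ is projective, then the projections $\wt T(\CC)\to A_4$ are onto and have distinct kernels. The same is then true of the projections to $\wt T$. So the first claim is Proposition \ref{prop:tet} with $Z=0$.

For the second, embed $\wt T_{[k]}\times\{\pm1\}$ in $\wt T^{2k}$ by $(g,s)\mapsto(g,sg)$. Since $\wt T_{[k]}=\wt T(\EE_k)$, the image is the group of Proposition \ref{prop:tet} for $\CC=\{(c,c):c\in\EE_k\}$ and $Z=\langle(0,\one)\rangle$. The $2k$ projections are onto, and they restrict to distinct characters of $\{\pm1\}^k\times\{\pm1\}$. The coordinates of every vector in $\LL$ sum to zero, so $\LL\ne\F_4^{2k}$.
\end{proof}

\section{The octahedral family}

\subsection{The logarithm}

Fix an algebraic closure $\ol\Q_2$ of $\Q_2$, and let $\log$ be the $2$-adic logarithm on its units. Let $u\in(\Z_2G)^\times$. For a representation $\phi$ of $G$ over $\ol\Q_2$ with character $\chi$, put
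\[ L_u(\chi)=\log\det\phi(u). \]
This extends to a $\ol\Q_2$-linear function $L_u$ on the class functions $G\to\ol\Q_2$. The following is a special case of the integrality of the logarithm of Oliver and Taylor (see \cite[Chapter 6]{Ol88} and \cite{Ta84}). We include the proof, which is short in this case.

\begin{lemma}\label{lem:log}
If a class function $f\colon G\to\Z$ vanishes on all squares, then $L_u(f)\in\Z_2$.
\end{lemma}

\begin{proof}
Replacing $u$ by an odd power, we may assume that its image in $(\F_2G)^\times$ has $2$-power order. Then $y=1-u$ is nilpotent modulo $2$. Extend $f$ linearly to $\Z_2G$. We have
\[ L_u(f)=-\sum_{n\ge1}f(y^n)/n, \]
since this holds for characters. Write $y=\sum y_gg$, so that
\[ f(y^n)=\sum_{(g_1,\dots,g_n)\in G^n}y_{g_1}\cdots y_{g_n}\,f(g_1\cdots g_n). \]
The summand is invariant under cyclic rotation. A word whose orbit has size $d$ is a word of length $d$ repeated $n/d$ times. If $n/d$ is even, then $g_1\cdots g_n$ is a square and the orbit contributes nothing. If $n/d$ is odd, then it contributes an element of $d\Z_2=n\Z_2$. So $f(y^n)/n\in\Z_2$ for all $n$.
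\end{proof}

\subsection{Failure of stably free cancellation}

\begin{thm}\label{thm:oct}
{\normalfont SFC} fails for $\wt O_{[k]}$ for all $k\ge2$.
\end{thm}

\begin{proof}
Let $G=\wt O_{[k]}$, $\M=\M_{\wt O}$ and $\eta=1+\sqrt2$. The projections $\rho_1,\dots,\rho_k\colon G\twoheadrightarrow\wt O$ have distinct kernels, so they define distinct components of $\Q G$. Identify $\M_2$ with $M_2(\Z_2[\sqrt2])$, and put
\[ z_1=\diag(\eta,\eta^{-1}),\qquad z_2=\dots=z_k=1 .\]
Note that $z_1\equiv\eta\bmod2$. Suppose that $\Z G$ has SFC. By Lemmas \ref{lem:test} and \ref{lem:five}, there is $u\in(\Z_2G)^\times$ such that $L_u$ vanishes on permutation characters and
\[ \rho_i(u)=z_i\eta^{n_i}h_i\qquad\text{with }n_i\in\Z,\ h_i\in\wt O .\]
Let $n=n_1+\dots+n_k$. We will show that $n$ is both odd and even.

\smallskip
\textit{Step 1: $n$ is odd.} Let $t$ be the image of $\sqrt2$ in $\M/2\M$. The group $\wt O/\{\pm1\}=V\rtimes S_3$ embeds in $(\M/2\M)^\times$, since $\bi-1\notin2\M$. Elements of order three in $\wt O$ satisfy $1+\omega+\omega^2=0$. So the $\F_2$-span $R$ of $S_3$ is a copy of $M_2(\F_2)$, and $\M/2\M=R\oplus tR$. The subgroup $V$ is $\{1+tX:X\in\mathfrak v\}$ for an additive subgroup $\mathfrak v\le R$. No non-trivial element of $V$ is central in $S_4$, so $1\notin\mathfrak v$.

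An element of $G$ reduces to $((1+tX_i)\sigma)_i$ with $\sigma\in S_3$ and $\sum X_i=0$. Hence the image of $\Z_2G$ in $(\M/2\M)^k$ lies in the additive group
\[ \{(Y+tY_1,\dots,Y+tY_k): Y,Y_i\in R,\ Y_1+\dots+Y_k=0\}. \]
Write $h_i\equiv(1+tX_i)\sigma_i$ with $X_i\in\mathfrak v$ and $\sigma_i\in S_3$. Since $\eta\equiv1+t$, we have
\[ \rho_i(u)\equiv\bigl(1+t(X_i+n_i+\delta_{i1})\bigr)\sigma_i \mod 2 .\]
So the $\sigma_i$ are all equal, and $\sum X_i+(n+1)=0$ in $R$. As $1\notin\mathfrak v$, the integer $n$ is odd.

\smallskip
\textit{Step 2: $n$ is even.} Let $\chi=\chi_1+\dots+\chi_k$, where $\chi_i$ is the reduced trace of $\rho_i$. Then
\[ L_u(\chi)=\log\prod_i\nu(\rho_i(u))=n\log\eta^2 .\]
Normalise the valuation so that $2$ has valuation one. Since $-\eta^2=1-2\sqrt2\,\eta$, the element $\log\eta^2$ has valuation $3/2$. So it suffices to show that $L_u(\chi)\in4\sqrt2\,\Z_2$.

Let $g\in G$ have image $((v_i,\sigma))_i$ in $S_4^k$. If $\sigma$ is even, then every $\rho_i(g)$ lies in $\wt T$ and $\chi(g)\in\Z$. Let $\sigma$ be odd. If $(1+\sigma)v_i=0$, then $\rho_i(g)$ has order four and $\chi_i(g)=0$. Otherwise it has order eight and $\chi_i(g)=\pm\sqrt2$. The elements $(1+\sigma)v_i$ lie in a group of order two and sum to zero, so the second case occurs for an even number of $i$. Hence $\chi(g)\in2\sqrt2\,\Z$. We can therefore write
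\[ \chi=f_0+2\sqrt2f_1, \]
where $f_0$ and $f_1$ are integer valued class functions, supported on the elements with $\sigma$ even and odd respectively.

If $l$ is prime to $|G|$, then $\chi(g^l)$ is a Galois conjugate of $\chi(g)$. So $f_0(g^l)=f_0(g)$ and $|f_1(g^l)|=|f_1(g)|$. By Artin's induction theorem \cite[Section 13.1]{Se77}, $f_0$ and $|f_1|$ are linear combinations of permutation characters, and so $L_u$ vanishes on them. The function $f=\frac12(f_1-|f_1|)$ is integer valued and vanishes on squares. By Lemma \ref{lem:log},
\[ L_u(\chi)=L_u\bigl(f_0+2\sqrt2\,|f_1|+4\sqrt2f\bigr)=4\sqrt2\,L_u(f)\in4\sqrt2\,\Z_2 .\]
Thus $n$ is even, which contradicts Step 1.
\end{proof}

\begin{remark}
We have $\wt O_{[2]}\cong\wt O\times C_2$. Also $\wt T\times C_2^2$ satisfies the hypotheses of Proposition \ref{prop:tet} with $n=4$, $\CC=\F_4\one$ and $Z=\langle(0,1,0,1),(0,0,1,1)\rangle$. So we obtain proofs by hand for two of the groups in (a) which were treated by computer in \cite{BHJ24}.
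\end{remark}

\section{Final results}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (i) implies (ii). Since SFC passes to quotients, (ii) implies (iii) by Theorems \ref{thm:known-fail}, \ref{thm:tet} and \ref{thm:oct}. Finally, (iii) implies (i) by Theorem \ref{thm:known-hold} if $G$ has a quotient $C_2^2$, and by Theorem \ref{thm:hold} if it does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $m_{\HH}(G)=m_{\HH}(H)$, every surjection from $G$ onto a binary polyhedral group factors through $G\twoheadrightarrow H$ \cite[Proposition 3.3]{Ni21}. Each group listed in Theorem \ref{thm:A} is a subdirect product of binary polyhedral groups. For (b) and (c) we saw this in Theorems \ref{thm:tet} and \ref{thm:oct}. For (a) it is the statement that these groups have no proper Eichler quotient, see \cite[Section 1.2 and Appendix A]{Ni24}. So any surjection from $G$ onto a listed group factors through $H$. Hence $G$ satisfies condition (iii) of Theorem \ref{thm:A} if and only if $H$ does.
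\end{proof}

\subsection{Small groups and the previously open cases}

\begin{lemma}\label{lem:dim3}
If $\CC$ is deficient, then $\dim\CC\ge3$ and $|\wt T(\CC)|\ge1536$.
\end{lemma}

\begin{proof}
A projective code of dimension at most two is obtained by evaluating the linear forms on $\F_4^2$ at pairwise non-proportional non-zero vectors. The functions $\varphi\colon\F_4^2\to\F_4$ with $\varphi(\lambda v)=\lambda\varphi(v)$ for all $\lambda\in\F_4$ can take arbitrary values on these vectors. They are spanned by $x$, $y$, $x^2y^2$, $x^3y$, $xy^3$, which are the functions $xx\bar x$, $yy\bar y$, $xx\bar y$, $xy\bar x$, $xy\bar y$. So such a code is not deficient.

If $\dim\CC\ge3$, choose three coordinates on which $\CC$ maps onto $\F_4^3$. The image of $\wt T(\CC)$ in $\wt T^3$ maps onto $\F_4^3\rtimes\F_4^\times$, and it contains $\{\pm1\}^3$ as one sees by taking squares. So it has order $3\cdot8^3=1536$.
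\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Both $\wt O_{[k]}$ and $\wt T_{[k]}\times C_2$ have order $3\cdot2^{3k-1}$, which is $768$ for $k=3$ and exceeds $1536$ for $k\ge4$. Now apply Theorem \ref{thm:A} and Lemma \ref{lem:dim3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Apart from the family $Q_8\rtimes\wt T^n$, the listed groups have order less than $1536$ and different from $768$, and have no quotient in (a) by \cite[Appendix A]{Ni24}. So Corollary \ref{cor:small} applies to them.

The group $Q_8\rtimes\wt T^n$ is generated by elements of order three, so it has no quotient $C_2$ and hence none in (a) or (b). It has $n+1$ chief factors of order four. Their centralisers are the kernels of the $n$ coordinate maps to $C_3$ and of the product of these maps, so at most two of them coincide. By Lemma \ref{lem:dim3}, a group in (c) has at least three chief factors of order four with the same centraliser. So there is no quotient in (c) either.
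\end{proof}

\subsection{Minimality of the octahedral family}

\begin{prop}\label{prop:minimal}
For $k\ge3$, every proper quotient of $\wt O_{[k]}$ has {\normalfont PC}.
\end{prop}

\begin{proof}
The abelianisation of $\wt O_{[k]}$ is $C_2$. By Theorem \ref{thm:A} and Remark \ref{rem:after-A} (2), it is enough to rule out a surjection $(\phi_1,\dots,\phi_j)\colon\wt O_{[k]}\to\wt O_{[j]}$ with $3\le j<k$. Let $P=O_2(\wt O_{[k]})$, which has index six, and let
\[ X=P/\{\pm1\}^k=\{v\in V^k:v_1+\dots+v_k=0\}. \]
The group $P$ maps onto $O_2(\wt O_{[j]})$, so $\phi_l(P)=Q_8$ for each $l$. On the central subgroup $\{\pm1\}^k$, the map $\phi_l$ is the product of the coordinates in some set $I_l$. So $\phi_l$ induces a surjection $\ol\phi_l\colon X\to V$.

Taking commutators, we see that the alternating form $\sum_{i\in I_l}\det(v_i,v_i')$ on $X$ has rank two over $\F_2$ and radical $\ker\ol\phi_l$. This form has rank $2|I_l|$ if $|I_l|<k$, and rank at least $2k-4\ge4$ if $|I_l|=k$. Hence $I_l=\{i_l\}$ and $\ker\ol\phi_l=\{v\in X:v_{i_l}=0\}$. Since $j\ge3$, these $j$ kernels are distinct. Since $j<k$, their intersection then has index $4^j$ in $X$. But this index is the order of $O_2(\wt O_{[j]})/\{\pm1\}^j$, which is $4^{j-1}$.
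\end{proof}

\begin{thebibliography}{BEO02}

\bibitem[BEO02]{BEO02} H.~U. Besche, B.~Eick and E.~A. O'Brien, \emph{A millennium project: constructing small groups}, Internat. J. Algebra Comput. \textbf{12} (2002), 623--644.

\bibitem[BHJ24]{BHJ24} W.~Bley, T.~Hofmann and H.~Johnston, \emph{Determination of the stably free cancellation property for orders}, arXiv:2407.02294 (version of 8 September 2025).

\bibitem[Che86]{Ch86} H.~F. Chen, \emph{The locally free cancellation property of the group ring $\Z G$}, PhD thesis, University of Illinois at Urbana-Champaign, 1986.

\bibitem[CR87]{CR87} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, vol.~2, Wiley, 1987.

\bibitem[Fr\"o75]{Fr75} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[Jac68]{Ja68} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. \textbf{121} (1968), 1--29.

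\bibitem[Joh03]{Jo03} F.~E.~A. Johnson, \emph{Stable modules and the D(2)-problem}, London Math. Soc. Lecture Note Ser., vol. 301, Cambridge University Press, 2003.

\bibitem[Nic21]{Ni21} J.~Nicholson, \emph{A cancellation theorem for modules over integral group rings}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 317--327.

\bibitem[Nic24]{Ni24} J.~Nicholson, \emph{The cancellation property for projective modules over integral group rings}, arXiv:2406.08692.

\bibitem[Oli88]{Ol88} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser., vol. 132, Cambridge University Press, 1988.

\bibitem[Rie70]{Ri70} C.~Riehm, \emph{The norm $1$ group of a $\mathfrak p$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem[Ser77]{Se77} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics, vol.~42, Springer, 1977.

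\bibitem[SV19]{SV19} D.~Smertnig and J.~Voight, \emph{Definite orders with locally free cancellation}, Trans. London Math. Soc. \textbf{6} (2019), 53--86.

\bibitem[Swa60]{Sw60} R.~G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. \textbf{71} (1960), 552--578.

\bibitem[Swa80]{Sw80} R.~G. Swan, \emph{Strong approximation and locally free modules}, Ring Theory and Algebra III, Dekker, 1980, pp.~153--223.

\bibitem[Swa83]{Sw83} R.~G. Swan, \emph{Projective modules over binary polyhedral groups}, J. Reine Angew. Math. \textbf{342} (1983), 66--172.

\bibitem[Tay81]{Ta81} M.~J. Taylor, \emph{On Fr\"ohlich's conjecture for rings of integers of tame extensions}, Invent. Math. \textbf{63} (1981), 41--79.

\bibitem[Tay84]{Ta84} M.~J. Taylor, \emph{Classgroups of group rings}, London Math. Soc. Lecture Note Ser., vol.~91, Cambridge University Press, 1984.

\bibitem[Vig80]{Vi80} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math., vol. 800, Springer, 1980.

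\end{thebibliography}

\end{document}
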